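\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\def\C{\mathbb{C}} \def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}}
\def\AA{\mathcal{A}} \def\CC{\mathcal{C}} \def\DD{\mathcal{D}}
\def\JJ{\mathcal{J}} \def\OO{\mathcal{O}} \def\PP{\mathcal{P}}
\def\SS{\mathcal{S}} \def\TT{\mathcal{T}} \def\UU{\mathcal{U}}
\def\a{\mathfrak{a}} \def\b{\mathfrak{b}} \def\g{\mathfrak{g}}
\def\h{\mathfrak{h}} \def\k{\mathfrak{k}} \def\l{\mathfrak{l}}
\def\m{\mathfrak{m}} \def\n{\mathfrak{n}} \def\t{\mathfrak{t}}
\def\u{\mathfrak{u}}
\def\ev{{\overline{0}}} \def\od{{\overline{1}}}
\def\ol{\overline} \def\sub{\subseteq}
\def\hc{\operatorname{hc}} \def\Ad{\operatorname{Ad}}
\def\ord{\operatorname{ord}} \def\gr{\operatorname{gr}}
\def\tr{\operatorname{tr}} \def\Dist{\operatorname{Dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
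\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Harish-Chandra Isomorphism for Spherical Supervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the algebra of invariant differential operators on a homogeneous spherical supervariety of a Kac--Moody supergroup, assuming only that the invariant form is nondegenerate on its weight lattice. The algebra consists of the invariants of the little Weyl group which satisfy finitely many difference equations. This extends Knop's theorem on spherical varieties to the super setting, and the theorem of Reif, Sahi, Serganova and Sherman beyond symmetric spaces. Under two further conditions, we read the equations off a polyhedron built from the Borel subgroups that have an open orbit. Without nondegeneracy, the algebra need not be commutative.
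\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $G$ be a connected complex quasireductive supergroup whose Lie superalgebra $\g$ is a product of reductive Lie algebras and of copies of
\[
\mathfrak{gl}(m|n),\quad \mathfrak{sl}(m|n)\ (m\neq n),\quad \mathfrak{osp}(m|2n),\quad D(2,1;\alpha),\quad F(4),\quad G(3).
\]
Fix any nondegenerate even invariant supersymmetric form on $\g$. Following Sherman \cite{She21}, a $G$-supervariety $X$ is spherical if some Borel subgroup $B$ has an open orbit $U$ on it. We study the algebra $\DD(X)^G$ of invariant differential operators when $X=G/H$ is homogeneous.

For a classical spherical variety, Knop \cite{Kno94b} proved that this algebra is the ring of invariants of a finite reflection group, the little Weyl group. His theorem ties the geometry of the variety to the representations occurring in its functions. Finding such ties in the super setting is the aim set out in \cite{She21}.

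So far, general descriptions of $\DD(X)^G$ have been limited to symmetric superspaces. The group case is the theorem of Kac, Sergeev and Gorelik on the center $Z(\g)$ of $\UU\g$ \cite{Kac84,Ser99,Gor04}. Alldridge \cite{All12} treated symmetric pairs of even type, and the pairs attached to Jordan superalgebras were studied in \cite{SSS20}. Recently Reif, Sahi, Serganova and Sherman \cite{RSSS26} found explicit equations for all Kac--Moody symmetric pairs with an Iwasawa decomposition. Their proof uses restricted root systems, the classification of rank one pairs, and a Chevalley restriction theorem. None of these is available for a general spherical subgroup $H$, which need not even be quasireductive.

To state our result, let $\Lambda$ be the lattice of weights of the $B$-eigenfunctions $f_\mu$ on $U$, and let $\a^*$ be its complex span. We call $X$ \emph{nondegenerate} if the form is nondegenerate on $\a^*$. This holds for the spaces of \cite{RSSS26}, and, for a suitable form, for all classical spherical varieties. Write $\ol{\rho}$ for the orthogonal projection to $\a^*$ of the Weyl vector of $B$. Each $D\in\DD(X)^G$ determines a polynomial $\hc(D)$ on $\a^*$ by
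\[
Df_\mu=\hc(D)(\mu+\ol{\rho})f_\mu .
\]
Let $W_X$ be the little Weyl group of the even spherical variety $X_0$. In Definition \ref{def_res} we attach to $X$ a set $\SS_X\sub\Lambda$ of \emph{singular weights}. It records the Jordan blocks of the Casimir operator in the directions not accounted for by $W_X$. Equivalently, it records poles of the explicit recursion (\ref{eq_series}).

\begin{thm}\label{main}
Let $X$ be a nondegenerate homogeneous spherical $G$-supervariety. Then $\SS_X$ is finite, and $\hc$ is an isomorphism of $\DD(X)^G$ onto
\[
\left\{p\in\C[\a^*]^{W_X}:\ p(\lambda+\tfrac{\nu}{2})=p(\lambda-\tfrac{\nu}{2})\ \text{ whenever }\nu\in\SS_X\text{ and }(\lambda,\nu)=0\right\}.
\]
In particular $\DD(X)^G$ is an even commutative domain. Further, it is the centralizer of the Casimir operator in $\DD(U)^B$.
\end{thm}

Proposition \ref{finite} bounds $\SS_X$ in terms of the odd roots of $\g$. Our second theorem computes singular weights from the geometry. It exploits the fact, observed in \cite{She21}, that $X$ is usually spherical for only some of the Borel subgroups with a given even part. Let $\CC$ be the real cone spanned by the spherical roots of $X_0$, and set
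\[
\PP_X=\operatorname{conv}\{\ol{\rho}_{B'}:\ B'_0=B_0\text{ and }X\text{ is }B'\text{-spherical}\}+\CC .
\]
For a bounded edge $e=[\ol{\rho}_{B'},\ol{\rho}_{B''}]$ of $\PP_X$, let $2m_e$ be the number of odd roots not orthogonal to $\a^*$ which are positive for $B'$ and negative for $B''$. Put $\sigma_e=(\ol{\rho}_{B''}-\ol{\rho}_{B'})/m_e$. Take the base point $x=eH$ in $U$, and let $\lambda\mapsto\xi_\lambda\in T_x^*X_0$ be the linear map with $\xi_\mu=d_x\log f_\mu$. We consider two conditions:
\begin{itemize}
\item[(R)] The odd dimension of $X$ is the number of positive odd roots not orthogonal to $\a^*$.
\item[(I)] For each $H_0$-stable hypersurface $Q\sub T_x^*X_0$, the set $\{\lambda:\xi_\lambda\in Q\}$ is $W_X$-stable.
\end{itemize}

\begin{thm}\label{main2}
Let $X$ be as in Theorem \ref{main}, and assume \textup{(R)}.
\begin{enumerate}
\item The singular weights outside $\CC\cup-\CC$ are given by the bounded edges of $\PP_X$. An edge $e$ contributes $\pm\sigma_e,\pm2\sigma_e,\dots,\pm m_e\sigma_e$ if $\sigma_e$ is not isotropic, and the primitive vectors of $\Lambda\cap\Q\sigma_e$ if it is.
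\item If \textup{(I)} also holds, then the image of $\hc$ consists of the $p\in\C[\a^*]^{W_X}$ such that
\[
p(\lambda+\tfrac{j}{2}\sigma_e)=p(\lambda-\tfrac{j}{2}\sigma_e)
\]
for all bounded edges $e$, all $1\leq j\leq m_e$, and all $\lambda$ orthogonal to $\sigma_e$.
\end{enumerate}
\end{thm}

Both conditions hold for the symmetric spaces of \cite{RSSS26}, and we recover Theorem 1.1 of that paper. In general there can be singular weights which $\PP_X$ does not see, and we give an example for $GL(2|2)$.

The strategy of building an operator formally and then studying its poles is due to Kac \cite{Kac84} in the case of $Z(\g)$. Our series is modeled on Harish-Chandra's expansion of spherical functions. Difference conditions of the above shape are familiar from Baker--Akhiezer functions \cite{CV90}. The degenerations in Section \ref{sec_compute} follow Brion \cite{Bri90}. We use Knop's theorem for $X_0$ and the description of $Z(\g)$ as inputs.

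\subsection{Structure of paper} Section \ref{sec_setup} fixes notation, states the results we quote, and chooses a base point. Section \ref{sec_casimir} diagonalizes the Casimir operator on $U$. Section \ref{sec_res} analyzes the poles which arise and proves Theorem \ref{main}. Theorem \ref{main2} is proved in Section \ref{sec_compute}, and Section \ref{sec_ex} contains examples.

\section{Spherical Supervarieties and Base Points}\label{sec_setup}

\subsection{Notation} Until Section \ref{sec_ex}, $X$ is as in Theorem \ref{main}. Let $T\sub B$ be a maximal torus, and write $B=TN$ and $\g=\n^-\oplus\t\oplus\n$. We identify $\g$ with $\g^*$ by the form, so that $\a^*\sub\t$, and we abbreviate $(\lambda,\lambda)$ to $\lambda^2$. A bar denotes orthogonal projection to $\a^*$. Let $\m$ be the centralizer of $\a^*$ in $\g$. Its roots are those orthogonal to $\a^*$. For $\nu\in\Lambda$, we write $\nu>0$ if $\nu$ is a nonempty sum of positive roots, and $\nu^\perp$ for its orthogonal in $\a^*$. Put $R=\C[\a^*]$ and $K=\C(\a^*)$.

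The orbit $U$ is affine. For $\mu\in\Lambda$, the eigenfunction $f_\mu$ is unique up to scalar, even, and invertible on $U$. Restriction identifies these functions with the rational $B_0$-eigenfunctions on $X_0$ (see \cite[\S5]{She21}). Given $x\in U(\C)$ with stabilizer $H$, we normalize $f_\mu(x)=1$. We have $T_x^*X_0=\h_\ev^\perp\sub\g_\ev$, and $\xi_\lambda$ is the unique element of $\h_\ev^\perp\cap(\lambda+\n_\ev)$.

A cocharacter $v$ of $T$ is called \emph{positive} if it is positive on $\CC\setminus\{0\}$. For a subspace $\l\sub\g$, we set $\l^v=\lim_{z\to0}\Ad(v(z))\l$.

\subsection{Known results} The first theorem collects facts about $X_0$. Part (1) is from \cite{Kno90,Kno94b}, and (2) is from \cite{Bri90,Kno94a}. Part (3) comes from the local structure theorem \cite{BLV86} and \cite[\S2]{Bri90}; see also \cite[Lemma 5.9, Remark 5.11]{KKSS15}.

\begin{thm}\label{even}
Let $\rho_0$ be the Weyl vector of $B_0$.
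\begin{enumerate}
\item The group $W_X$ is induced by elements of the Weyl group of $G_0$ which preserve $\rho_0+\a^*$. The eigenvalues on the $f_\mu$, viewed as functions of $\mu+\rho_0$, identify $\DD(X_0)^{G_0}$ with $\C[\rho_0+\a^*]^{W_X}$. Evaluation at the $\xi_\lambda$ identifies $\C[\h_\ev^\perp]^{H_0}$ with $R^{W_X}$.
\item $W_X$ is a reflection group, and the cone dual to $\CC$ is a fundamental chamber.
\item There is a point $x'\in U(\C)$, with stabilizer $H'$, such that $T\cap H'=\bigcap_{\mu\in\Lambda}\ker\mu$ and $(\h'_\ev)^v=\n^-_\ev+(\b_\ev\cap\h'_\ev)$ for all positive $v$.
\end{enumerate}
\end{thm}

Since $W_X$ acts by isometries, it fixes $\rho_0-\ol{\rho}_0$. Thus each $q\in R^{W_X}$ gives an invariant operator on $X_0$ with eigenvalues $q(\mu+\ol{\rho}_0)$. By a \emph{mirror} we mean the fixed hyperplane of a reflection in $W_X$. If $\nu^\perp$ is a mirror, then $\nu$ is not isotropic, and the reflection is the orthogonal reflection $s_\nu$.

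\begin{thm}[\cite{Kac84,Ser99,Gor04}]\label{center}
The $\rho$-shifted Harish-Chandra image of $Z(\g)$ is the algebra $I(\t)$ of Weyl group invariant polynomials $\pi$ on $\t^*$ such that $\pi(y+s\beta)=\pi(y)$ for all $s\in\C$ whenever $\beta$ is an isotropic root and $(y,\beta)=0$.
\end{thm}

\subsection{Choice of base point} The following points are similar to the adapted points of \cite{KS20}.

\begin{lemma}\label{base}
There exist $x\in U(\C)$, with stabilizer $H$, and $\lambda_0\in\a^*$, with centralizer $\m$, such that:
\begin{enumerate}
\item $T_x=\bigcap_{\mu\in\Lambda}\ker\mu$ and $\xi_{\lambda_0}=\lambda_0$;
\item if $B'_0=B_0$ and $X$ is $B'$-spherical, then $\b'\cap\h$ is a $T$-stable subalgebra of $\m$;
\item $\h_\ev^v=\n_\ev^-+(\b_\ev\cap\h_\ev)$ for all positive $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\lambda_0$ generic and $x'$ as in Theorem \ref{even}. Let $\xi'$ be the covector $\xi_{\lambda_0}$ at $x'$. It is fixed by $T\cap H'$. For positive $v$, the vector $\Ad(v(z))\xi'$ has a limit as $z\to0$, because $(\h'_\ev)^v+\b_\ev=\g_\ev$. Hence $\xi'\in\lambda_0+\u$, where $\u$ is the sum of the positive even root spaces with roots in $\Lambda\cap\CC$.

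By nondegeneracy, $\operatorname{ad}\lambda_0$ is invertible on the nilpotent algebra $\u$. So $\Ad(n)\xi'=\lambda_0$ for some $n\in\exp\u$. Put $x=nx'$. Since $n$ centralizes $T\cap H'$, we obtain (1).

For $y\in\b'\cap\h$, $u\in\g$, and a $B'$-eigenfunction $f$, we have $([y,u]f)(x)=0$. So $y$ centralizes $\xi_{\lambda_0}=\lambda_0$, that is, $y\in\m$. Two weights of $\m$ which agree on $T_x$ differ by an element of $\Lambda$ orthogonal to $\a^*$, and hence are equal. Thus every $T_x$-stable subspace of $\m$ is $T$-stable, which gives (2).

Finally $v(z)nv(z)^{-1}\to1$, so $\h_\ev^v=(\h'_\ev)^v$. This space contains $\n_\ev^-$, and it contains $\b_\ev\cap\h_\ev$ by (2). Comparing dimensions gives (3).
\end{proof}

We fix such a point $x$ from now on.

\section{The Casimir Operator on the Open Orbit}\label{sec_casimir}

\subsection{Operators invariant under $B$} By Lemma \ref{base}, $B_x=T_x\ltimes N_x$ is normalized by $T$. Hence $U=N/N_x\times T/T_x$, and
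\[
\C[U]=\bigoplus_{\mu\in\Lambda}Pf_\mu,\qquad P=\C[N/N_x].
\]
The weights of $P$ are sums of negative roots, its weight spaces are finite-dimensional, and $P^N=\C$.

Let $E=\DD(N/N_x)^N$. An element of $E$ is determined by its distribution at the base point. So the weights of $T$ on $E$ are sums of positive roots, $E_0=\C$, and the operators of order at most $d$ form a finite-dimensional space.

An operator $D\in\AA:=\DD(U)^B$ is the same thing as a finite collection of \emph{coefficients} $D_\nu\in E_\nu\otimes R$, for $\nu\in\Lambda$ with $\nu\geq0$, acting by
\[
D(\varphi f_\mu)=\sum_\nu\big(D_\nu(\mu+\ol{\rho})\varphi\big)f_{\mu-\nu}\qquad(\varphi\in P).
\]
The product of homogeneous elements is $(D_\nu D'_{\nu'})(\lambda)=D_\nu(\lambda-\nu')D'_{\nu'}(\lambda)$. The same formula makes $\widehat{\AA}=\prod_{\nu\geq0}E_\nu\otimes K$ into an algebra.

We extend the order filtration to $\widehat{\AA}$ by giving a rational function its degree and taking the supremum over all coefficients. The algebra $\gr E$ is supercommutative, and a translation changes a rational function by terms of lower degree. Therefore
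\begin{equation}\label{eq_order}
\ord[D,D']\leq\ord D+\ord D'-1 .
\end{equation}

Let $\lambda$ denote the generic point of $\a^*$. Introduce the formal eigenfunction $\psi_\lambda=f_{\lambda-\ol{\rho}}$, and put $\psi_{\lambda+\mu}=f_\mu\psi_\lambda$. For an $R$-algebra $R'$, set
\[
F_{R'}=R'\otimes\C[U]\psi_\lambda=\bigoplus_{\mu\in\Lambda}R'\otimes P\psi_{\lambda+\mu}.
\]
Since $d\log f_\mu$ is linear in $\mu$, the Leibniz rule makes this a module over $\DD(U)$, and hence over $\g$. The algebra $\widehat{\AA}$ acts faithfully and $K$-linearly on $F_K$, because each $\varphi\in P$ is killed by almost all $E_\nu$.

\subsection{The Harish-Chandra series} Let $\Omega\in\AA$ be the Casimir operator of $\g$, shifted by a constant so that $\Omega_0=\lambda^2$. For $\nu\neq0$, the function $\lambda^2-(\lambda-\nu)^2=(2\lambda-\nu,\nu)$ has degree exactly one, by nondegeneracy. So there is a unique $\Gamma\in\widehat{\AA}$ with $\Gamma_0=1$ and $\Omega\Gamma=\Gamma\Omega_0$. It is given by the recursion
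\begin{equation}\label{eq_series}
(2\lambda-\nu,\nu)\,\Gamma_\nu(\lambda)=\sum_{0<\mu\leq\nu}\Omega_\mu(\lambda-\nu+\mu)\,\Gamma_{\nu-\mu}(\lambda).
\end{equation}
We obtain
\[
F_K=\bigoplus_{\mu\in\Lambda}F^\mu,\qquad F^\mu=\Gamma(K\otimes P\psi_{\lambda+\mu}).
\]
The operator $\Omega$ acts on $F^\mu$ by $(\lambda+\mu)^2$. These scalars are distinct, so each $F^\mu$ is a $\g$-submodule. As a $\b$-module, $F^\mu$ is isomorphic to $K\otimes P\psi_{\lambda+\mu}$.

For $p\in R$, let $D^p=\Gamma p\Gamma^{-1}\in\widehat{\AA}$. It acts on $F^\mu$ by $p(\lambda+\mu)$, and its coefficients have poles only along affine hyperplanes.

\begin{prop}\label{centralizer}
The algebra $\DD(X)^G$ is the centralizer of $\Omega$ in $\AA$. The map $\hc$ is injective, and $\ord D=\deg\hc(D)$. Its image consists of those $p\in R$ for which the coefficients of $D^p$ have no poles.
\end{prop}

\begin{proof}
If $D\in\widehat{\AA}$ commutes with $\Omega$, then
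\[
(2\lambda-\nu,\nu)\,D_\nu(\lambda)=\sum_{0<\mu\leq\nu}[\Omega_\mu,D_{\nu-\mu}](\lambda).
\]
So $D$ is determined by $D_0$. By (\ref{eq_order}) and induction, $\ord D_\nu\leq\deg D_0$ for all $\nu$. Thus an element of $\AA$ commuting with $\Omega$ equals $D^p$ with $p=D_0$, and has order $\deg p$. This applies to $D\in\DD(X)^G$, where $D_0=\hc(D)$.

Conversely, suppose that $D^p$ has polynomial coefficients. They involve only elements of $E$ of order at most $\deg p$, so almost all of them vanish, and $D^p\in\AA$. The operator $D^p$ commutes with $\g$ on $F_R$. Specializing $\lambda$ to $\ol{\rho}$, we see that it commutes with $\g$ on $\C[U]$. As $G_0$ is connected, $D^p$ is then $G_0$-invariant as a rational differential operator. Its translates glue to a $G$-invariant operator on $X$.
\end{proof}

\section{Resonant Weights}\label{sec_res}

\subsection{Blocks} Let $Y\sub\a^*$ be an affine hyperplane, and let $\OO\sub K$ be the local ring at its generic point. Call $\mu,\mu'\in\Lambda$ equivalent if $(\lambda+\mu)^2=(\lambda+\mu')^2$ on $Y$. By the Chinese remainder theorem in $\OO[\Omega]$, the module $F_\OO$ is the direct sum of the \emph{blocks} $F_\OO\cap\bigoplus_{\mu\in c}F^\mu$, where $c$ runs over the equivalence classes.

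The substitution $\lambda\mapsto\lambda+\mu$ defines a semilinear automorphism of $F_K$ which commutes with every $D^p$. So to study a class with more than one element, we may assume that it contains $0$ and some $-\nu\neq0$. Then $Y$ is
\[
Y_\nu=\{t=0\},\qquad t=(2\lambda-\nu,\nu).
\]
We have $Y_\nu=Y_{\nu'}$ only if $\nu=\nu'$, or if $\nu$ and $\nu'$ are proportional and isotropic. In the isotropic case we take $\nu$ to be primitive. The class of $0$ is then $\{-j\nu:j\in J\}$, where $J=\Z$ if $\nu$ is isotropic and $J=\{0,1\}$ otherwise. Write $M$ for its block, and $\pi_j$ for the projection to $F^{-j\nu}$. Notice that
\begin{equation}\label{eq_theta}
\Theta:=(\lambda^2-\Omega)/t\quad\text{acts on }F^{-j\nu}\text{ by }j\qquad(j\in J).
\end{equation}

\begin{definition}\label{def_res}
A nonzero $\nu\in\Lambda$ is \emph{resonant} if $\Omega$ has a nontrivial Jordan block with eigenvalue $\lambda^2$ on $F_{\C(Y_\nu)}$. It is \emph{singular} if, in addition, $\nu^\perp$ is not a mirror, and $\nu$ is primitive in case it is isotropic. We write $\SS_X$ for the set of singular weights.
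\end{definition}

Translation by $\nu$ shows that $\nu$ is resonant if and only if $-\nu$ is.

\begin{lemma}\label{res_char}
The following are equivalent:
\begin{enumerate}
\item $\nu$ is not resonant;
\item every $\pi_j$ preserves $M$;
\item no $\Gamma_{\nu'}$ with $\nu'>0$ and $Y_{\nu'}\in\{Y_\nu,Y_{-\nu}\}$ has a pole along $Y_{\nu'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generalized eigenspace in the definition is $M/tM$, so (1) says that $\Theta$ preserves $M$. By (\ref{eq_theta}) and Lagrange interpolation, this is equivalent to (2).

By (\ref{eq_series}), condition (3) says that $\Gamma$ has no pole along $Y_{\pm\nu}$. Equivalently, $\Gamma(\lambda-j\nu)$ has no pole along $Y_\nu$ for any $j\in J$. This follows from (2), since $\Gamma(\varphi\psi_{\lambda-j\nu})$ is the $F^{-j\nu}$-component of $\varphi\psi_{\lambda-j\nu}$.

Assume (3), and write $f\in M$ as $\sum_j\Gamma g_j$ with $g_j\in K\otimes P\psi_{\lambda-j\nu}$. Choose $-j\nu$ maximal with $g_j\neq0$. Then $g_j$ is the component of $f$ in $K\otimes P\psi_{\lambda-j\nu}$, so $g_j\in F_\OO$ and $\Gamma g_j\in M$. Subtracting this term and repeating, we obtain (2).
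\end{proof}

\subsection{The local conditions} An isotropic block has infinitely many members, so one might expect poles of high order. The next lemma will exclude them.

\begin{lemma}\label{unbounded}
Let $\nu,\zeta\in\a^*$ with $(\nu,\zeta)\neq0$. Suppose that every $p\in\hc(Z(\g))$ is constant on $\C\nu$. Then the polynomials $s\mapsto(\partial_\zeta p)(s\nu)$, for $p\in\hc(Z(\g))$, have unbounded degree.
\end{lemma}

\begin{proof}
Put $\kappa=\rho-\ol{\rho}$. The polynomials in $\hc(Z(\g))$ are the $\pi(\kappa+\lambda)$ with $\pi\in I(\t)$. So all such $\pi$ are constant on the line $L=\kappa+\C\nu$. In particular $\nu$ vanishes on the center of $\g$.

Up to terms quadratic in the center, the form on $\t^*$ is a linear combination of the standard forms $(\ ,\ )_i$ of the nonabelian indecomposable factors $\g_i$. Hence $(\nu,\zeta)_i\neq0$ for some $i$. We project to this factor and drop the index.

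If the factor is not $D(2,1;\alpha)$, we may take its form to be the supertrace form of the standard or the adjoint representation. Let $\omega$ run over the weights of this representation, with signs $\epsilon_\omega$ given by parity. The polynomial $\sum\epsilon_\omega(y,\omega)^k$ lies in $I(\t)$. The coefficient of $s^{k-1}$ in its $\zeta$-derivative at $\kappa+s\nu$ is
\[
k\sum_\omega\epsilon_\omega(\zeta,\omega)(\nu,\omega)^{k-1}.
\]
This is nonzero for $k=2$, and hence for infinitely many $k$ by the Vandermonde determinant.

For $D(2,1;\alpha)$, let $d(y)$ be the product of the $(y,\beta)$ over the four positive odd roots. Then $dq\in I(\t)$ for every Weyl group invariant $q$. Some $q$ is nonconstant on $L$, so $d$ vanishes on $L$. Thus $L$ is orthogonal to a positive odd root $\beta$. The vector $\nu$ is isotropic, because $y^2$ is constant on $L$. In dimension three, orthogonal isotropic vectors are proportional. So $\nu\in\C^\times\beta$, and $\nu$ is not orthogonal to the other three roots. On $L$ we therefore have
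\[
\partial_\zeta(dq)=q\cdot(\zeta,\beta)\prod_{\beta'\neq\beta}(y,\beta'),
\]
which is $q$ times a fixed nonzero polynomial. This has unbounded degree as $q$ varies.
\end{proof}

\begin{prop}\label{local}
Let $p\in R$ and $0\neq\sigma\in\Lambda$. The coefficients of $D^p$ have no poles along hyperplanes parallel to $\sigma^\perp$ if and only if, for every resonant $\nu\in\Q\sigma$,
\begin{equation}\label{eq_cond}
p(\lambda)=p(\lambda-\nu)\quad\text{on }Y_\nu .
\end{equation}
Consequently, the image of $\hc$ is cut out by \textup{(\ref{eq_cond})} for all resonant $\nu$.
\end{prop}

\begin{proof}
There are no poles along $Y$ exactly when $D^p$ preserves every block along $Y$. This is automatic for classes with one element, and for $M$ when $\nu$ is not resonant. It remains to show, for resonant $\nu$, that $D^p$ preserves $M$ if and only if (\ref{eq_cond}) holds. If $\nu$ is isotropic, (\ref{eq_cond}) says that $p|_{Y_\nu}$ is constant in the direction $\nu$, since a periodic polynomial is constant. In that case the condition is unchanged by rescaling $\nu$.

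Suppose that $D^p$ preserves $M$ but (\ref{eq_cond}) fails. Then the eigenvalues $p(\lambda-j\nu)$, for $j\in J$, are distinct modulo $t$. On each vector of $M$, the projection $\pi_j$ is thus a polynomial in $D^p$ with coefficients in $\OO$. This contradicts Lemma \ref{res_char}.

Now assume (\ref{eq_cond}). On $M$ we have
\[
D^p-p(\lambda)=\sum_j\big(p(\lambda-j\nu)-p(\lambda)\big)\pi_j,
\]
with all coefficients in $t\OO$. So it suffices to prove that each $t\pi_j$ preserves $M$. If $\nu$ is not isotropic, this holds because $t\pi_1=\lambda^2-\Omega$ on $M$.

Let $\nu$ be isotropic. Fix a finite interval $I\sub\Z$, and put $M_I=M\cap\bigoplus_{j\in I}F^{-j\nu}$. Let $V$ be the $\OO$-module of all $(a_j)\in\OO^I$ such that $t\sum a_j\pi_j$ preserves $M_I$. We must show that $V=\OO^I$.

Clearly $(1,\dots,1)\in V$. Each $q\in\hc(Z(\g))$ satisfies (\ref{eq_cond}), by the implication already proved. So $V$ contains the vector with entries $(q(\lambda-j\nu)-q(\lambda))/t$. Choose $\zeta\in\a^*$ with $\partial_\zeta t=1$. Modulo $t$, these entries are $\partial_\zeta q(\lambda-j\nu)-\partial_\zeta q(\lambda)$. Hence the image of $V$ in $\C(Y_\nu)^I$ contains every vector $(\partial_\zeta q(\lambda-j\nu))_{j\in I}$.

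By Lemma \ref{unbounded}, we can choose $q_1,\dots,q_{|I|}$ such that the polynomials $v_i(s)=\partial_\zeta q_i(s\nu)$ are nonzero and have distinct degrees. Their Casorati determinant $\det(v_i(s-j))$ is then a nonzero polynomial in $s$. Thus the corresponding vectors are independent at some point of $\C\nu\sub Y_\nu$, and so also at the generic point of $Y_\nu$. Nakayama's lemma gives $V=\OO^I$.
\end{proof}

\subsection{Comparison with the even variety} Let $\TT\sub\a^*$ be the finite set of projections $\ol{\tau}$, where $\tau$ is a possibly empty sum of distinct positive odd roots.

\begin{prop}\label{finite}
Let $\nu\in\SS_X$. If $\nu$ is not isotropic, then $\nu\in\TT-\TT$. If $\nu$ is isotropic, then a nonzero integer multiple of $\nu$ lies in $\TT-\TT$. In particular $\SS_X$ is finite.
\end{prop}

\begin{proof}
Let $\JJ\sub\C[U]$ be the ideal generated by the odd functions. Put $\ol{F}=F/\JJ F$, and let $r:F\to\ol{F}$ be the projection, a map of $\g_\ev$-modules. Then $\ol{F}$ is the module of Section \ref{sec_casimir} for $X_0$, with $\lambda$ shifted by $c=\ol{\rho}_0-\ol{\rho}$. We write $\ol{F}_K=\bigoplus\ol{F}{}^\mu$ for its decomposition, and work along $Y=Y_\nu$. We need three facts.

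\emph{(a) The projections to the $\ol{F}{}^\mu$ preserve $\ol{F}_\OO$.} By Theorem \ref{even} and Proposition \ref{centralizer}, each $q\in R^{W_X}$ gives an endomorphism of $\ol{F}_R$ acting on $\ol{F}{}^\mu$ by $q(\lambda+\mu+c)$. It suffices to show that these scalars separate any $\mu\neq\mu'$ modulo $t$. If they do not, then by irreducibility of $Y$ there is one $w\in W_X$ with $w(\lambda+\mu+c)=\lambda+\mu'+c$ on $Y$. Then $w\neq1$ fixes $\nu^\perp$ pointwise, whereas $\nu^\perp$ is not a mirror.

\emph{(b) We have $r(F^\mu)\sub\bigoplus_{\mu'\in\mu-\TT}\ol{F}{}^{\mu'}$.} The $\n$-invariants of $F^\mu$ form its top weight space, which is a line. So $F^\mu$ embeds in the dual Verma module of highest weight $\lambda+\mu-\ol{\rho}$. The character of the latter is the sum of the characters of the $\g_\ev$-Verma modules of highest weights $\lambda+\mu-\ol{\rho}-\tau$, with $\tau$ as above. Thus the eigenvalues of the Casimir operator of $\g_\ev$ on $F^\mu$ have the form
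\[
\lambda^2+2(\lambda,\mu-\ol{\tau}+c)+\text{constant}.
\]
Its eigenvalue on $\ol{F}{}^{\mu'}$ is $\lambda^2+2(\lambda,\mu'+c)$ plus a constant. Comparing linear terms proves (b).

\emph{(c) If $f\in F_K$ and $r(uf)\in\ol{F}_\OO$ for all $u\in\UU\g$, then $f\in F_\OO$.} It is enough to show that a nonzero $f\in F_{\C(Y)}$ has $r(uf)\neq0$ for some $u$. Suppose that $f\in\JJ^iF\setminus\JJ^{i+1}F$ with $i>0$. Since $\g_\od$ spans the odd tangent space at every point, some $u\in\g_\od$ has $uf\notin\JJ^iF$. We conclude by induction on $i$.

Now suppose that the sets $-j\nu-\TT$, for $j\in J$, are pairwise disjoint. Let $f\in M$ and $u\in\UU\g$. By (b), $r(u\pi_jf)$ is the sum of the components of $r(uf)$ indexed by $-j\nu-\TT$. It lies in $\ol{F}_\OO$ by (a), so $\pi_jf\in M$ by (c). Hence $\nu$ is not resonant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be the image of $\hc$. By Proposition \ref{local}, it is cut out by the conditions $p(\lambda+\nu/2)=p(\lambda-\nu/2)$ on $\nu^\perp$, for all resonant $\nu$. If $\nu^\perp$ is a mirror, this condition follows from $W_X$-invariance. In view of Propositions \ref{centralizer} and \ref{finite}, it remains only to show that $Z\sub R^{W_X}$.

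Call a non-isotropic line $\Q\sigma$ \emph{full} if it contains infinitely many resonant weights. The conditions from a full line are together equivalent to $s_\sigma$-invariance. Let $W'$ be the group generated by these reflections. Then $Z\sub R^{W'}$, and $W'\sub W_X$ by Proposition \ref{finite}.

The resonant weights which lie on no full line give only finitely many hyperplanes $Y_\nu$. Choose a nonzero $\delta\in R^{W_X}$ vanishing on all of them. Since the set of resonant weights is symmetric,
\begin{equation}\label{eq_delta}
\delta R^{W'}\sub Z .
\end{equation}

For $p\in Z$, the operator $D^p$ has order $\deg p$. Its symbol restricts to an $H_0$-invariant function on $\h_\ev^\perp$, whose value at $\xi_\lambda$ is the top degree part $p_{\mathrm{top}}(\lambda)$. So $p_{\mathrm{top}}$ is $W_X$-invariant. Applying this to $\delta q$ for homogeneous $q\in R^{W'}$, we find that $q$ is $W_X$-invariant. Thus $R^{W'}=R^{W_X}$, and we are done.
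\end{proof}

\begin{remark}
By (\ref{eq_delta}), $\DD(X)^G$ is identified with a subalgebra of $\DD(X_0)^{G_0}$ having the same field of fractions. Also, if a spherical supervariety has nondegenerate open $G$-orbit $X$, then its invariant operators embed in $\DD(X)^G$. So they commute even when the supervariety is not homogeneous.
\end{remark}

\section{Computing the Singular Weights}\label{sec_compute}

\subsection{Change of Borel subgroup} Call a Borel subgroup $B'$ \emph{admissible} if $B'_0=B_0$ and $X$ is $B'$-spherical. Its open orbit is again $U$.

\begin{lemma}\label{change}
If $B'$ is admissible, then $\ol{\rho}_{B'}-\ol{\rho}\in\Lambda$, and $B$ and $B'$ have the same resonant weights.
\end{lemma}

\begin{proof}
The $B'$-eigenfunctions are $f_\mu\exp(\eta_\mu)$, where $\eta_\mu$ is nilpotent and additive in $\mu$. Extend $\eta$ linearly. Then $\exp(\eta_{\lambda-\ol{\rho}})\psi_\lambda\in F_R$ is a $\b'$-eigenvector of weight $\lambda-\ol{\rho}$. Its $\Omega$-eigenvalue is $(\lambda-\ol{\rho}+\ol{\rho}_{B'})^2$ plus a constant, and must equal some $(\lambda+\mu)^2$. So the constant vanishes and $\ol{\rho}_{B'}-\ol{\rho}=\mu\in\Lambda$. Thus $B'$ defines the same operator $\Omega$ and an isomorphic module $F_R$.
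\end{proof}

\subsection{Degenerations of the stabilizer} In this subsection we assume (R). The form $(\lambda_0,[\,\cdot\,,\cdot\,])$ on $\g_\od$ has radical $\m_\od$, and it vanishes on $\h_\od$ because $\lambda_0\in\h_\ev^\perp$. By (R), $\h_\od$ is maximal isotropic. Hence $\m_\od\sub\h_\od$.

\begin{lemma}\label{vertex}
For generic positive $v$, there is an admissible $B'$ with $\h_\od^v=(\n'^-)_\od+\m_\od$. The minimum of $v$ on $\PP_X$ is attained at $\ol{\rho}_{B'}$. Any admissible Borel subgroup giving this vertex has the same positive roots outside $\m$ as $B'$.
\end{lemma}

\begin{proof}
The subalgebra $\h^v$ is $T$-stable. Its odd part is maximal isotropic, since $\h^v_\ev$ is orthogonal to $\lambda_0$. So it contains at least one of $\g_{\pm\beta}$ for each odd root $\beta$.

Among Borel subgroups with even part $B_0$, choose $B'$ maximizing $\dim(\n'^-\cap\h^v)$. Suppose that $\g_{-\beta}\not\sub\h^v$ for a simple root $\beta$ of $B'$. Since $\n^-_\ev\sub\h^v$, the root $\beta$ is odd, and $\g_\beta\sub\h^v$. If $\beta$ is isotropic, the odd reflection in $\beta$ contradicts maximality. If not, then $\g_{-\beta}=[\g_\beta,\g_{-2\beta}]\sub\h^v$, again a contradiction. So $\n'^-\sub\h^v$. The equality $\h^v+\b'=\g$ implies $\h+\b'=\g$, and the formula for $\h^v_\od$ follows from (R).

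For any admissible $B''$, the Pl\"ucker coordinate of $\h_\od$ at $(\n''^-)_\od+\m_\od$ is nonzero. Its weight projects to $2\ol{\rho}_{B''}-2\ol{\rho}_0$. The weights of the nonzero Pl\"ucker coordinates differ by elements of $\Lambda$, as $\h_\od$ is $T_x$-stable, so projection does not change their differences. The limit $\h_\od^v$ is given by the unique nonzero coordinate on which $v$ is minimal. The remaining claims follow.
\end{proof}

We need two facts about the root system of $\g$.

\begin{lemma}\label{roots}
\begin{enumerate}
\item An affine line contains at most two odd roots, unless the odd roots on it are $\beta-\epsilon,\beta,\beta+\epsilon$ with $\beta$ non-isotropic and $\epsilon$ an even root.
\item Consider the sums $\beta+\beta'$ which are not roots, where $\beta\neq\pm\beta'$ are isotropic roots. If one such sum is a positive multiple of another, then they are equal.
\end{enumerate}
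\end{lemma}

\begin{proof}
Both statements are clear when more than one factor of $\g$ is involved. Within one factor, the isotropic roots lie on a Euclidean sphere. The other odd roots are the $\pm\delta_j$ of $\mathfrak{osp}(2m+1|2n)$ and $G(3)$, which lie inside it. So a middle point in (1) is some $\pm\delta_j$, and its neighbors are $\pm\delta_j+\epsilon_i$ and $\pm\delta_j-\epsilon_i$.

For (2), we list the sums in the usual coordinates. For $\mathfrak{gl}$, $\mathfrak{sl}$ and $\mathfrak{osp}$, a sum is either $\pm2\epsilon_i$, or has $\ell^1$-norm $4$ and involves some $\delta_j$. For $D(2,1;\alpha)$, the sums are $\pm2\epsilon_i\pm2\epsilon_j$. For $F(4)$, they are $\pm\delta\pm\epsilon_i$, $\pm\delta\pm\epsilon_i\pm\epsilon_j$ and $\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$. For $G(3)$, a sum is either $\pm2\epsilon_i$ or has $\delta$-coefficient $\pm2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
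Let $\nu\in\Lambda$ lie outside $\CC\cup-\CC$. Then there are positive cocharacters vanishing on $\nu$, and we take a generic one, $v$. Perturbing $v$ to the two sides of this hyperplane, Lemma \ref{vertex} gives limits $\h^\pm$ and admissible subgroups $B^\pm$. The face of $\PP_X$ on which $v$ is minimal is $[\ol{\rho}_{B^+},\ol{\rho}_{B^-}]$. Every bounded edge arises in this way. By Lemma \ref{change}, we may assume that $B=B^+$.

Let $\Psi$ be the set of roots outside $\m$ which are positive for $B^+$ and negative for $B^-$. They are odd. A sum of two of them is never a root, since $B^+$ and $B^-$ have the same even part. Choose root vectors with $(e_\beta,e_{-\beta})=1$ for $\beta>0$. Then the roots in $\Psi$ are isotropic, and the $e_\beta$ with $\beta\in\Psi$ generate an exterior algebra.

We first describe $\h^v$, whose two further limits are $\h^\pm$. It is stable under the identity component of $\ker\nu\sub T$. So $\h_\od^v$ is a direct sum over the affine lines $\ell$ parallel to $\nu$, with summands contained in $\bigoplus_{\beta\in\ell}(\g_\od)_\beta$.

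If $\ell$ contains three odd roots, then a vector of $\n_\ev^-\sub\h^v$ acts on this space as a regular nilpotent, by Lemma \ref{roots}(1). The summand is then $T$-stable. So a summand which is not $T$-stable is a line in a sum of two root spaces. One of these lies in $\h^+$ but not in $\h^-$, and the other in $\h^-$ but not in $\h^+$. Hence $\h^v$ is spanned by a $T$-stable subspace together with vectors
\[
e_{-\beta}+a_\beta e_{\beta'}\qquad(\beta\in\Psi),
\]
where $a_\beta\neq0$, the map $\beta\mapsto\beta'$ is an involution of $\Psi$, and $\beta+\beta'\in\Q\nu$.

The bracket of the vectors for $\beta$ and $\beta'$ is $a_{\beta'}\beta+a_\beta\beta'\in\t$. It is orthogonal to $\a^*$ by Lemma \ref{base}. Since $0\neq\beta+\beta'\in\a^*$, nondegeneracy forces $a_\beta\neq a_{\beta'}$. In particular $\beta\neq\beta'$, so $|\Psi|=2m$ is even. By Lemma \ref{roots}(2), all the sums $\beta+\beta'$ are equal to one weight $\sigma$. Thus $\ol{\rho}_{B^-}-\ol{\rho}_{B^+}=m\sigma$.

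Next we compute $\Omega$ in the direction $\nu$. Modulo $\b\cap\h$, the algebra $\h$ is the graph of a map $\phi$ from $\n^-$ to a $T$-stable complement of $\b\cap\h$ in $\b$. Since $\h^v+\b=\g$, the cocharacter $v$ is nonnegative on the weights of $\phi$, and $\h^v$ corresponds to the part of $\phi$ on which $v$ vanishes. Up to an element of $\UU\t$, the Casimir is $2\sum_{\beta>0}e_{-\beta}e_\beta$. This has the same distribution at $x$ as $-2\sum_{\beta>0}\phi(e_{-\beta})e_\beta$. So $v$ is nonnegative on the weights of $\Omega$, and the part of $\Omega-\Omega_0$ on which it vanishes is the operator $q\in E_\sigma$ with distribution
\[
2\sum_{\{\beta,\beta'\}\sub\Psi}(a_\beta-a_{\beta'})\,e_\beta e_{\beta'}.
\]
The distribution of $q^j$ is the $j$th power of this element. As $\n\cap\h\sub\m$, the PBW theorem shows that $q^j\neq0$ exactly when $j\leq m$.

Now (\ref{eq_series}) gives
\[
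\Gamma_{j\sigma}=q^j\Big/\prod_{i=1}^j(2\lambda-i\sigma,i\sigma),
\]
and all other coefficients of $\Gamma$ on $\Q\nu$ vanish. By Lemma \ref{res_char}, $\Q\nu$ contains no resonant weight if $m=0$. If $m>0$, its resonant weights are $\pm\sigma,\dots,\pm m\sigma$ when $\sigma$ is not isotropic, and all nonzero lattice points when it is. Finally, $\nu^\perp$ is not a mirror, because the roots of $W_X$ lie in $\CC\cup-\CC$.
\end{proof}

\subsection{Moving poles by the little Weyl group} The next statement does not need (R).

\begin{prop}\label{transport}
For $p\in R^{W_X}$, there is an $H_0$-stable hypersurface $Q\sub\h_\ev^\perp$, possibly empty, with the following property. For $0\neq\nu\in\Lambda$, the operator $D^p$ has a pole along a hyperplane parallel to $\nu^\perp$ if and only if $\xi_\lambda\in Q$ for all $\lambda\in\nu^\perp$.
\end{prop}

\begin{proof}
Let $\Dist$ be the space of distributions supported at $x$. Under composition, it is a cyclic right $\UU\b$-module with a commuting action of $\AA$. We have $\Dist=\bigoplus_\gamma\Dist_\gamma\otimes R$, where $\Dist_\gamma$ consists of the distributions on $N/N_x$ of weight $\gamma$. The completion $\prod_\gamma\Dist_\gamma\otimes K$ is a right $\widehat{\AA}$-module. Further,
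\[
\gr\Dist=\C[\h^\perp]=S(\n/\n_x)\otimes R,
\]
and the ideal generated by $\n/\n_x$ cuts out the subspace $\{\xi_\lambda\}$.

By (\ref{eq_delta}), $D^\delta$ and $D^{\delta p}$ lie in $\DD(X)^G$. Consider the cyclic $\UU\b$-module
\[
L=(\Dist D^\delta+\Dist D^{\delta p})/\Dist D^\delta ,
\]
with the filtration induced from $\Dist$. The symbol $\widetilde{\delta}$ of $D^\delta$ has nonzero restriction $\widetilde{\delta}_0$ to $\h_\ev^\perp$, so it is not a zero divisor. Hence $\gr L$ is an $H_0$-stable ideal of $\C[\h^\perp]/(\widetilde{\delta})$. This ring has a finite filtration by free modules over $\C[\h_\ev^\perp]/(\widetilde{\delta}_0)$. So the support $Q$ of $\gr L$ is a hypersurface or is empty. Let $\eta$ be the generic point of $\{\xi_\lambda:\lambda\in\nu^\perp\}$.

Suppose that $D^p$ has no poles parallel to $\nu^\perp$, and let $\OO$ be the local ring of $\nu^\perp\sub\a^*$. Elements of $\Dist+\Dist D^p$ have finite order, and their symbols lie in $\OO[[\n/\n_x]]$. So the symbols of elements of $(\Dist+\Dist D^p)D^\delta$ are divisible by $\widetilde{\delta}$ in this ring. The ring is faithfully flat over the local ring of $\h^\perp$ at $\eta$. Therefore $\eta\notin Q$.

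Conversely, suppose that $\eta\notin Q$. The support of $\gr L$ does not depend on the good filtration. So the generator of $L$ is killed by some $u\in\UU\b$ whose symbol does not vanish at $\eta$. Let $d=\sum d_\gamma$ be the distribution of $u$. Then $dD^{\delta p}\in\Dist D^\delta$, and hence $dD^p\in\Dist$, since $D^\delta$ is invertible in $\widehat{\AA}$.

The top degree part of $d_0\in R$ does not vanish on $\nu^\perp$, so $d_0$ vanishes on no parallel hyperplane. The weight $\gamma$ part of $dD^p$ is $d_0(\lambda-\gamma)$ times the distribution of $D^p_\gamma(\lambda)$, plus terms involving $D^p_{\gamma'}$ with $\gamma'<\gamma$. By induction, no $D^p_\gamma$ has a pole parallel to $\nu^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
The conditions are necessary by part (1) and Theorem \ref{main}. Suppose that $p\in R^{W_X}$ satisfies them, and let $\nu\in\SS_X$. Since $\nu$ is not proportional to a root of $W_X$, its annihilator meets some open chamber. So $w\nu\notin\CC\cup-\CC$ for some $w\in W_X$. By part (1) and Proposition \ref{local}, $D^p$ has no poles parallel to $(w\nu)^\perp$. By (I) and Proposition \ref{transport}, it has none parallel to $\nu^\perp$. Hence $p$ satisfies (\ref{eq_cond}) for $\nu$, and Theorem \ref{main} applies.
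\end{proof}

\section{Examples}\label{sec_ex}

\subsection{Symmetric supervarieties} Let $\theta$ be an involution of $G$ preserving the form, and let $H$ be an open subgroup of $G^\theta$. Assume an Iwasawa decomposition, so that $X$ is spherical \cite[\S6]{She21}. Then $\a^*$ is a Cartan subspace, on which the form is nondegenerate, and (R) holds. We have $\xi_\lambda=\lambda$, and $W_X$ is realized in $H_0$, so (I) holds too.

The generic limits of $\h$ give the Iwasawa Borel subgroups. So the bounded edges of $\PP_X$ come from the walls of restricted roots $\alpha$ which meet the open chamber of $W_X$. Up to $W_X$, these are all the restricted roots with no even restricted root among their multiples. Such an $\alpha$ has no other positive multiple which is a restricted root \cite[\S2]{She24}. The involution of $\Psi$ is $\beta'=-\theta\beta$, so $\sigma_e=2\alpha$ and $m_e=\frac12\dim\g_\alpha$. Theorem \ref{main2} gives the conditions
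\[
p(\lambda+j\alpha)=p(\lambda-j\alpha)\qquad\text{for }(\lambda,\alpha)=0,\quad 1\leq j\leq\tfrac12\dim\g_\alpha .
\]
This is \cite[Theorem 1.1]{RSSS26}.

\subsection{A family with non-quasireductive stabilizer} Let $G=SOSp(2k|2n)$ with $k\geq2$. Let $H$ stabilize an even unit vector $u$ and a flag $V_1\subset\dots\subset V_{k-1}$ of even isotropic subspaces orthogonal to $u$. Then $X_0$ is the quotient of $SO(2k)$ by a Borel subgroup of $SO(2k-1)$. This variety is spherical, with $\a^*=\{\sum x_i\epsilon_i\}$ and $W_X=W(D_k)$.

We have $\h_\od=(\C u+V_{k-1})^\perp\otimes\C^{2n}$. It follows that there are exactly two admissible Borel subgroups, given by the orders $\epsilon_1,\dots,\epsilon_{k-1},\pm\epsilon_k,\delta_1,\dots,\delta_n$, and that (R) holds. So $\PP_X$ has one bounded edge, with $\sigma_e=2\epsilon_k$ and $m_e=n$.

Here we can avoid (I). The image of $Z(\g)$ contains all the sums $\sum x_i^{2j}$, so a singular weight is a multiple of some $\epsilon_i$. It lies in the root lattice by Lemma \ref{res_char}, and in $\TT-\TT$. Hence it is $\pm2j\epsilon_i$ with $1\leq j\leq n$, and
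\[
\DD(X)^G\cong\left\{p\in\C[x_1,\dots,x_k]^{W(D_k)}:\ p|_{x_k=j}=p|_{x_k=-j}\ \text{ for }1\leq j\leq n\right\}.
\]

\subsection{A singular weight not seen by the polyhedron} Write elements of $\mathfrak{gl}(2|2)$ in blocks as $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Let $H\sub GL(2|2)$ be the connected subgroup with
\[
\h=\{a,b\text{ upper triangular};\ a-d\text{ and }c\text{ scalar}\}.
\]
Then $X_0$ is the quotient of $PGL(2)\times PGL(2)$ by a diagonal Borel subgroup. Its spherical roots are $\gamma=\epsilon_1-\epsilon_2$ and $\gamma'=\delta_1-\delta_2$, and $\a^*=\{x_1\gamma+x_2\gamma'\}$ is nondegenerate for the supertrace form. Counting dimensions in the two odd blocks shows that the only admissible order is $\delta_1,\epsilon_1,\delta_2,\epsilon_2$. So (R) holds, and $\PP_X$ has no bounded edge.

Nevertheless, $x_1^2$ is not in the image of $\hc$. Indeed, $\h^\perp$ is given by $\tr a=\tr b=\tr d=0$, with $a-d$ and $c$ strictly upper triangular. The symbol of a preimage would be $\frac12\tr a^2$ plus a term bilinear in $b$ and $c$, since $H$ contains the center of $G_0$. Up to signs, the odd element $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)\in\h$ varies $a$ and $d$ by $b$, and $c$ by $a-d$. On the locus $a=d$, the symbol therefore varies by $\pm\tr ab\neq0$, and so is not invariant.

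Hence $\SS_X\neq\emptyset$. The image of $Z(\g)$ contains $x_1^2-x_2^2$ and $x_1^4-x_2^4$, which forces every singular weight to be isotropic. Theorem \ref{main2}(1) excludes $\gamma-\gamma'$. So the singular line is $\Q(\gamma+\gamma')$, and
\[
\DD(X)^G\cong\C+(x_1^2-x_2^2)\,\C[x_1^2,x_2^2].
\]
Thus (I) cannot be dropped from Theorem \ref{main2}(2). We do not know a combinatorial rule which gives $\SS_X$ in all cases.

\subsection{The degenerate case} Let $G=GL(1|1)$, and let $\h$ be spanned by the identity matrix and one odd root vector. Then $H$ is normal, and the Borel subgroup containing the other root vector is transitive on $G/H$. The weight lattice is spanned by an isotropic root. The invariant operators form the enveloping algebra of the nonabelian $(1|1)$-dimensional algebra $\g/\h$, and so do not commute. Hence Theorem \ref{main} is false without nondegeneracy. The spaces $GL(n|n)/P(n)$ and $GL(n|n)/Q(n)$ of \cite{She21} are also degenerate for $n\geq2$, and are not covered here.

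\end{document}
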